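\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Vh}{\widehat V}
\newcommand{\Kh}{\widehat K}
\newcommand{\Kt}{\widetilde K}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

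\title{Killing spinors and the Romans mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C27, 53C50, 83E50}
\keywords{Killing spinors, massive type IIA supergravity,
supersymmetry gap, homogeneous Lorentzian manifolds}

\begin{document}

\begin{abstract}
We determine the largest number of Killing spinors of a background of
massive type IIA supergravity. The spinor bundle has real rank $32$, and
we show that more than $16$ independent Killing spinors force the Romans
mass to vanish. The D8-brane attains the bound. The result is local and
assumes no ansatz, symmetry or compactness. The proof adjoins a formal
eleventh direction to the tangent space. Above half rank, every future
null vector of the enlarged space is the current of a Killing spinor,
and the mass appears in the acceleration of the associated Killing field.
Comparing this acceleration with the isotropy algebra leaves only local
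products with a factor of constant curvature, and these are excluded by
trace estimates.
\end{abstract}

\maketitle

\section{Introduction}

The supersymmetry gap problem asks how many Killing spinors a
supergravity background can have without being maximally supersymmetric.
We consider it for the massive type IIA theory of Romans \cite{Romans}.
The fields are a Lorentzian metric $g$ on a spin manifold $M^{10}$, a
function $\phi$, forms $F_2,H,F_4$ of degrees $2,3,4$, and a real
constant $m$, the Romans mass. Put
\[
\mu=e^\phi m,\qquad F=e^\phi F_2,\qquad G=e^\phi F_4,
\]
and let $z$ be the chirality operator on the real spinor bundle, which
has rank $32$. A \emph{Killing spinor} is a solution of
\begin{align}
D_v\eps&:=\nabla_v\eps+\tfrac14(\iota_vH)z\eps
 +\tfrac18(\mu-Fz+G)v\eps=0\qquad\forall v\in TM,
\label{eq:grav}\\
\mathcal A\eps&:=\bigl(d\phi+\tfrac12Hz
 +\tfrac14(5\mu+3Fz+G)\bigr)\eps=0,
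\label{eq:dil}
\end{align}
where juxtaposition is Clifford multiplication. We write $N$ for the
dimension of the space of Killing spinors. Backgrounds with $N>16$ are
called highly supersymmetric; see \cite{Review} for a survey.

Figueroa-O'Farrill--Papadopoulos \cite{FP} classified the backgrounds
with $N=32$ in dimensions ten and eleven, and found none with $m\neq0$.
Bandos--de Azc\'arraga--Varela \cite{BAV} excluded $N=31$ in type IIA.
In type IIB, $N>28$ forces maximal supersymmetry \cite{GGPR}, and in
eleven dimensions so does $N>29$ \cite{GGP}; see \cite{DGS} for recent
progress. The eleven-dimensional results restrict type IIA backgrounds
with $m=0$, which are Kaluza--Klein reductions. They say nothing when
$m\neq0$.

For the massive theory, $N>16$ has been excluded in special families.
Beck--Gutowski--Papadopoulos \cite{BGP} treated warped $AdS_5$
backgrounds, and Haupt--Lautz--Papadopoulos \cite{HLP4,HLP3} treated
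$AdS_4$ and $AdS_3$. Near-horizon geometries were treated by
Gran--Gutowski--Papadopoulos \cite{GGP2}, and warped Minkowski spaces by
Lautz--Papadopoulos \cite{LP}. Each of these results starts from an
ansatz, and the anti-de Sitter results also need a compact internal space
or a hypothesis on the isometry algebra. To our knowledge, no general
bound was known beyond the nearly maximal cases above. We prove the
optimal one.

\begin{maintheorem}[The half-rank threshold]
\label{thm:A}
Let $M$ be a smooth, connected background of type IIA supergravity with
Romans mass $m$. If $N>16$, then $m=0$.
\end{maintheorem}

The examples showing that this cannot be improved are classical.

\begin{mainproposition}[Sharpness]
\label{prop:B}
For every $m\neq0$ there is a background with $N=16$. For $m=0$ there are
non-flat backgrounds with $N>16$.
\end{mainproposition}

The equations with $m=0$ are the circle reduction of those of
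eleven-dimensional supergravity. Theorem~\ref{thm:A} therefore removes
the Romans theory from the classification problem.

\begin{maincorollary}
Every highly supersymmetric solution of type IIA supergravity is locally
a Kaluza--Klein reduction of a highly supersymmetric solution of
eleven-dimensional supergravity.
\end{maincorollary}

Our approach has parallels with the work of Forster--Lawn \cite{FL} on generalised
Killing spinors. They adjoin a formal normal to a tangent space, without
assuming that an ambient manifold exists, so that two tensors become one
element of a larger Clifford algebra. They then compare its kernel with a
solution space of more than half rank, and treat the surviving cases by
curvature identities. A massive background has no Kaluza--Klein lift, but
the formal direction is still available. It combines a vector bilinear
$K$ and a scalar bilinear $f$ into one causal vector $\Kh$. Null vectors
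have kernels of exactly half rank, so for $N>16$ every future null vector
occurs as $\Kh$. At such a point we obtain
\begin{equation}
\nabla_KK=f\,(\iota_KF-\mu\Kt),
\label{eq:intro}
\end{equation}
where $\Kt$ is a second vector bilinear. This is the familiar force on a
D0-brane which, when $m\neq0$, has a string attached to it.

Several other ingredients have precedents. The dimension count is a
variant of the one in the homogeneity theorem of
Figueroa-O'Farrill--Hustler \cite{FH}. The case $f=0$ of
\eqref{eq:intro} gives homogeneous null geodesics, whose relevance to
supersymmetry was discussed in \cite{FMP}. Santi \cite{Santi} used the
isotropy algebra to study the eleven-dimensional gap. Our limit of
backgrounds is of the kind considered in \cite{Geroch,BFP}, although it
involves no rescaling and so preserves $m$. The new step is to compare
\eqref{eq:intro}, for $f\neq0$, with the subspaces invariant under the
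isotropy algebra.

Section~\ref{sec:data} fixes notation and proves \eqref{eq:intro}, and
Section~\ref{sec:examples} recalls the examples.
Sections~\ref{sec:isotropy} and~\ref{sec:curvature} prove
Theorem~\ref{thm:A}. Appendix~\ref{app:limit} contains the limit
argument which reduces the possible isotropy algebras.

\section{Killing data and spinor bilinears}
\label{sec:data}

\subsection{Conventions}

The metric has signature $(-,+,\dots,+)$, and $M$ is oriented and
time-oriented. We identify vectors with one-forms and forms with Clifford
elements, taking $vw+wv=2g(v,w)$. For a form $Y$ of degree $d$,
\[
vY=v\wedge Y+\iota_vY,\qquad Yv=(-1)^d(v\wedge Y-\iota_vY).
\]
The inner product of forms is normalised so that a product of orthonormal
vectors has square norm $\pm1$. Equations \eqref{eq:grav},
\eqref{eq:dil} and the equations below are those of \cite{GGKP}.

\begin{definition}
A \emph{background} consists of smooth fields satisfying the Bianchi
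identities
\begin{equation}
dH=0,\qquad dF_2=mH,\qquad dF_4=F_2\wedge H
\label{eq:bianchi}
\end{equation}
and the Einstein equation
\begin{equation}
(\Ric+2\nabla d\phi)(v,w)
=\tfrac12\sum_{Y=F,H,G}g(\iota_vY,\iota_wY)
-\tfrac14\bigl(\mu^2+|F|^2+|G|^2\bigr)g(v,w).
\label{eq:einstein}
\end{equation}
\end{definition}

The remaining field equations of the theory will not be used. Killing
spinors are $D$-parallel, so on a connected manifold each is determined
by its value at one point.

\subsection{Adjoining a formal direction}

Fix $p\in M$, and let $V=T_pM$ and $S\cong\R^{32}$ be the tangent space
and the spinor fibre. The operator $z$ squares to $1$ and anticommutes
with $V$. We regard it as a unit spacelike vector orthogonal to $V$, so
that $S$ is a Clifford module for
\[
\Vh=V\oplus\R z.
\]
Forms on $\Vh$ of degree between $1$ and $10$ act with trace zero. We
write $S=S_+\oplus S_-$ and $\eps=\eps_++\eps_-$ for the decomposition
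into eigenspaces of $z$.

Given an orthonormal frame $e_0,\dots,e_9$ with $e_0$ future-pointing,
there is a Euclidean product $(\cdot,\cdot)$ on $S$ for which $e_0$ is
skew and $e_1,\dots,e_9,z$ are symmetric. Transposes refer to this
product. The invariant symplectic form is
$\langle\psi,\chi\rangle=(\psi,e_0\chi)$, and every vector of $\Vh$ is
skew for it. Consequently
\begin{equation}
\langle\eps,Y\eps\rangle=0
\qquad\text{for }Y\in\Lambda^d\Vh,\quad d\equiv0,3\pmod4 .
\label{eq:parity}
\end{equation}
For $\eps\in S$ and $v,w\in V$, define
\[
K(v)=\langle\eps,v\eps\rangle,\quad
f=\langle\eps,z\eps\rangle,\quad
\Kt(v)=\langle\eps,vz\eps\rangle,\quad
\Omega(v,w)=\langle\eps,(v\wedge w)\eps\rangle,
\]
and put $\Kh=K+fz\in\Vh$. The map $\eps\mapsto\Kh$ is equivariant under
the identity component of $\mathrm{Spin}(\Vh)$. If $K_\pm$ denotes the
vector $K$ of $\eps_\pm$, then
\[
K=K_++K_-,\qquad \Kt=K_+-K_-.
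\]

Let $n=e_0+u$, where $u\in\Vh$ is a unit vector orthogonal to $e_0$.
Then $e_0u$ is a traceless symmetric involution. Hence
\begin{equation}
\dim\ker n=16,\qquad g(\Kh,e_0)=-|\eps|^2,\qquad
g(\Kh,n)=-\tfrac12|n\eps|^2 .
\label{eq:causal}
\end{equation}
It follows that $\Kh$ is future causal for $\eps\neq0$, and that it is a
multiple of $n$ exactly when $n\eps=0$.

The group $\mathrm{Spin}(9)$ is transitive on the unit spheres of
$S_\pm$, and both spaces meet $\ker(e_0+e_1)$ non-trivially. Thus each
$K_\pm$ is future null or zero, and
\begin{equation}
K_\pm\eps_\pm=0,\qquad g(K,\Kt)=0,\qquad g(\Kt,\Kt)=-g(K,K).
\label{eq:fierz}
\end{equation}

\subsection{The differential identities}

The next result is known; see Tomasiello \cite{Tom}. We include the
calculation because the coefficient of $m$ is essential.

\begin{proposition}
\label{prop:identities}
If $\eps$ is a Killing spinor, then $K$ is a Killing field, $K(\phi)=0$,
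and
\begin{align}
d\Kt&=-\iota_KH,\label{eq:dKt}\\
d(e^{-\phi}f)&=\iota_KF_2-m\Kt,\label{eq:df}\\
d(e^{-\phi}\Omega)&=\iota_KF_4-F_2\wedge\Kt+e^{-\phi}fH.\label{eq:dOm}
\end{align}
Moreover, $K$ preserves $H$, $F_2$ and $F_4$.
\end{proposition}

\begin{proof}
Write $D_v=\nabla_v+\beta_v$ and $[Y]=\langle\eps,Y\eps\rangle$. If $Y$
has degree $1$ or $2$ and is parallel at the point considered, then
$v[Y]=-2[Y\beta_v]$. We use \eqref{eq:parity} throughout.

First, $K(\phi)=[\mathcal A]=0$. Next, $v\beta_v$ has components only in
degrees $0,3,4$, so $K$ is Killing. In
$d\Kt(v,w)=-2[wz\beta_v-vz\beta_w]$, the terms containing $\mu,F,G$ have
degrees $0,3,4,7$, and the remaining term gives \eqref{eq:dKt}.

For \eqref{eq:df}, we have
\begin{align*}
v(f)&=-\tfrac12[\iota_vH]+\tfrac14\mu\Kt(v)-\tfrac14F(v,K)
 +\tfrac14[(v\wedge G)z],\\
0=[vz\mathcal A]&=-f\,v(\phi)-\tfrac12[\iota_vH]+\tfrac54\mu\Kt(v)
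 +\tfrac34F(v,K)+\tfrac14[(v\wedge G)z].
\end{align*}
Subtraction gives $df=f\,d\phi+\iota_KF-\mu\Kt$, as required.

For \eqref{eq:dOm}, it suffices to evaluate on orthonormal spacelike
vectors $u,v,w$. Put $X=uvw$. In a frame containing $u,v,w$, let
$Y_{(j)}$ be the part of a $d$-form $Y$ whose monomials contain exactly
$j$ of these vectors. The cyclic sums of $vwY_{(j)}u$ and of
$vw\,\iota_uY_{(j)}$ are $(-1)^d(3-2j)XY_{(j)}$ and $jXY_{(j)}$. Hence
\begin{align*}
d\Omega(u,v,w)&=-\tfrac14\bigl[X\bigl(3F_{(0)}z-F_{(2)}z+G_{(1)}
 -3G_{(3)}+2H_{(1)}z+6H_{(3)}z\bigr)\bigr],\\
0=[X\mathcal A]&=\tfrac14\bigl[X\bigl(4d\phi_{(1)}+3F_{(0)}z+3F_{(2)}z
 +G_{(1)}+G_{(3)}+2H_{(1)}z+2H_{(3)}z\bigr)\bigr].
\end{align*}
Adding and using $X^2=-1$ gives
$d\Omega=d\phi\wedge\Omega-F\wedge\Kt+\iota_KG+fH$.

Finally, apply $d$ to \eqref{eq:dKt}--\eqref{eq:dOm}. By
\eqref{eq:bianchi} and Cartan's formula, the three resulting identities
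say that $K$ preserves $H$, $F_2$ and $F_4$.
\end{proof}

\subsection{Null currents above half rank}

Let $S'\subset S$ be the space of values at $p$ of germs of Killing
spinors, so that $\dim S'\geq N$. We identify elements of $S'$ with the
corresponding germs.

\begin{proposition}
\label{prop:force}
Suppose that $\dim S'>16$.
\begin{enumerate}
\item[(i)] Every future null vector of $\Vh$ equals $\Kh$ for some
$\eps\in S'$.
\item[(ii)] Near $p$, the Killing fields $K$ span each tangent space and
$\phi$ is constant.
\item[(iii)] If $\eps\in S'$ and $\Kh$ is null at $p$, then at $p$
\begin{equation}
\nabla_KK=f\,(\iota_KF-\mu\Kt).
\label{eq:force}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:causal}, the kernel of a null vector meets $S'$
non-trivially. Rescaling a non-zero element of the intersection proves
(i). The same argument applies at nearby points, and null vectors span
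each tangent space. Since $K(\phi)=0$, this gives (ii).

For (iii), the function $g(\Kh,\Kh)=g(K,K)+f^2$ is non-positive and
vanishes at $p$. Its derivative at $p$ is therefore zero. As $K$ is
Killing, this says that $\nabla_KK=f\,df$. Now use \eqref{eq:df} and
(ii).
\end{proof}

\section{Sharpness and the failure at zero mass}
\label{sec:examples}

Let $m\neq0$ and $h=1+my$. On the region $h>0$ of $\R^{1,8}\times\R$,
the D8-brane solution \cite{PW,BRGPT} is
\[
g=h^{-1/2}g_{\R^{1,8}}+h^{1/2}dy^2,\qquad e^\phi=h^{-5/4},\qquad
F_2=H=F_4=0.
\]
Use the orthonormal frame obtained by normalising the coordinate fields,
with $e_9=h^{-1/4}\partial_y$. For $0\leq a\leq8$,
\[
\mathcal A=\tfrac54\mu(1-e_9),\qquad
D_{e_a}=\partial_{e_a}+\tfrac18\mu\,e_a(1-e_9),\qquad
D_{e_9}=\partial_{e_9}+\tfrac18\mu\,e_9 .
\]
The Killing spinors are therefore $h^{-1/8}\eps_0$, where $\eps_0$ is
constant and $e_9\eps_0=\eps_0$. Thus $N=16$.

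For $m=0$, the Nilsson--Pope solution $AdS_4\times\C P^3$ has $N=24$
\cite{NP}, and Michelson \cite{Michelson} found a solution with $N=26$.
This proves Proposition~\ref{prop:B}.

\section{Invariant splittings and the half-rank threshold}
\label{sec:isotropy}

In this section and the next we assume
\begin{equation}
m\neq0,\qquad \dim S'>16,
\label{eq:hyp}
\end{equation}
and derive a contradiction. Let $\fg$ be the Lie algebra of germs at $p$
of Killing fields preserving $\phi,F,H,G$. It contains the fields $K$,
and so is transitive near $p$. Its isotropy algebra is
\[
\fh=\{(\nabla X)_p: X\in\fg,\ X_p=0\}\subset\so(V).
\]
The flows of the fields vanishing at $p$ lift to the spinor bundle and
preserve \eqref{eq:grav} and \eqref{eq:dil}. Hence $\fh$ preserves $S'$,
as well as the values of $F,H,G$ and of the curvature at $p$.

\begin{proposition}[Reduction of the isotropy]
\label{prop:reduction}
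If there is a background satisfying \eqref{eq:hyp}, then there is one
for which, in addition, one of the following holds.
\begin{enumerate}
\item[(a)] The algebra $\fh$ fixes a timelike vector.
\item[(b)] There is an orthogonal splitting $V=V_L\oplus V_E$, with
$V_L$ Lorentzian of dimension $k+1\geq2$, such that
$\so(V_L)\subset\fh\subset\so(V_L)\oplus\so(V_E)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:limit}.

\subsection{The acceleration and an invariant splitting}

Let $V=V_1\oplus V_2$ be an orthogonal decomposition into non-degenerate
$\fh$-invariant subspaces. Subscripts denote the components of a vector.
For $v\in V$ and $w_i\in V_i$, set
\[
c(v;w_1,w_2)=g(\nabla_{w_1}X,w_2),\qquad\text{where }X\in\fg,\ X_p=v.
\]
This does not depend on the choice of $X$, because $\fh$ preserves $V_1$.
It defines an $\fh$-invariant trilinear form.

\begin{lemma}
\label{lem:splitting}
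We have $c(v;v_1,v_2)=0$ for all $v\in V$. If $\eps\in S'$ has $\Kh$
null and $f\neq0$ at $p$, then at $p$:
\begin{enumerate}
\item[(i)] $F(K,K_1)=\mu\Kt(K_1)$;
\item[(ii)] if $K\in V_1$, then $\iota_KF-\mu\Kt\in V_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C(v)=c(v;v_1,v_2)$. Since $\nabla X$ is skew,
\begin{equation}
g(\nabla_vX,v_1)=-C(v)\qquad\text{when }X_p=v.
\label{eq:C}
\end{equation}
If $v\in V$ is future null, Proposition~\ref{prop:force} gives a Killing
spinor with $K=v$, $f=0$ and $\nabla_KK=0$ at $p$. Thus the cubic $C$
vanishes on the null cone, and $C(v)=g(v,v)\,l(v)$ for a linear form $l$.
By its definition, $C$ also vanishes on $V_1$ and on $V_2$. These
subspaces are non-degenerate, so $l$ vanishes on both, and $C=0$.

Statement (i) now follows from \eqref{eq:force} and \eqref{eq:C}. If
$K\in V_1$ and $w\in V_2$, then $g(\nabla_KK,w)=c(K;K,w)$ is the
coefficient of $t$ in $C(K+tw)$. It is therefore zero, and
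\eqref{eq:force} gives (ii).
\end{proof}

\subsection{A fixed timelike vector}

\begin{lemma}
\label{lem:timelike}
Case \textup{(a)} of Proposition~\ref{prop:reduction} does not occur.
\end{lemma}

\begin{proof}
Let $e_0$ be a future unit vector fixed by $\fh$, and choose
$\eps\in S'$ with $\Kh=e_0+z$. By \eqref{eq:fierz}, $\Kt$ is a unit
vector orthogonal to $e_0$. Lemma~\ref{lem:splitting}(ii), with
$V_1=\R e_0$, gives $\iota_{e_0}F=\mu\Kt$. Hence
$y=\mu^{-1}\iota_{e_0}F$ is a unit spacelike vector which is fixed by
$\fh$ and orthogonal to $e_0$, and
\begin{equation}
F(e_0,y)=\mu\neq0.
\label{eq:electric}
\end{equation}

We now apply Lemma~\ref{lem:splitting}(i) with $V_1=\R y$. It gives
\begin{equation}
F(K,y)=\mu\Kt(y)
\label{eq:y}
\end{equation}
for every element of $S'$ whose current $\Kh$ is null and has non-zero
components along both $y$ and $z$. Let $u\in V$ be a unit vector
orthogonal to $e_0$ and $y$. Approximate $e_0+u$ by future null vectors
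of $\Vh$ with both of these components non-zero, and choose
corresponding spinors in $S'$. They are bounded by \eqref{eq:causal}.
A subsequence converges to a spinor which has $\Kh=e_0+u$ and satisfies
\eqref{eq:y}.

For this spinor $K_++K_-=e_0+u$ is null. Both $K_\pm$, and hence $\Kt$,
are then multiples of $e_0+u$. Thus $\Kt(y)=0$ and $F(e_0+u,y)=0$.
Replacing $u$ by $-u$ and adding contradicts \eqref{eq:electric}.
\end{proof}

\subsection{A pair of chiral spinors}

From now on we are in case (b). Invariance under $\so(V_L)$ gives
$F(V_L,V_E)=0$. Fix a future unit vector $e_0\in V_L$.

\begin{lemma}
\label{lem:pair}
There are a unit vector $e_1\in V_L$ orthogonal to $e_0$ and spinors
$\eps_\pm\in S'\cap S_\pm$ such that, with $\ell_\pm=e_0\pm e_1$,
\[
\eps_-=e_0\eps_+,\qquad K_\pm=\tfrac12\ell_\pm,\qquad
\ell_\pm\eps_\pm=0.
\]
\end{lemma}

\begin{proof}
Choose $\eps\in S'$ with $\Kh=e_0+z$. The equation $(e_0+z)\eps=0$ gives
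$\eps_-=e_0\eps_+$. Since $\iota_{e_0}F\in V_L$ and $\mu\neq0$,
Lemma~\ref{lem:splitting}(ii) shows that $\Kt\in V_L$. Put $e_1=\Kt$.
By \eqref{eq:fierz}, this is a unit vector orthogonal to $e_0$, and we
have $K_\pm=\frac12\ell_\pm$ and $\ell_\pm\eps_\pm=0$.

The boost of the plane spanned by $e_0,e_1$ belongs to $\fh$, so
$e_0e_1$ preserves $S'$. It acts on $\ker\ell_\pm$ as $\pm1$. Therefore
\begin{equation}
S'=(S'\cap\ker\ell_+)\oplus(S'\cap\ker\ell_-),
\label{eq:graded}
\end{equation}
and $\eps_+$ and $\eps_-$ belong to $S'$ separately.
\end{proof}

\begin{lemma}
\label{lem:plane}
The case $k=1$ does not occur.
\end{lemma}

\begin{proof}
As $F(K,K_L)=F(K_L,K_L)=0$, Lemma~\ref{lem:splitting}(i) becomes
\begin{equation}
\Kt(K_L)=0\qquad
\text{for all elements of $S'$ with $\Kh$ null and $f\neq0$.}
\label{eq:orth}
\end{equation}
The space $V_E\eps_-$ is an eight-dimensional subspace of $\ker\ell_-$.
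We claim that it meets $S'$ trivially. Suppose that $u\eps_-\in S'$ with
$0\neq u\in V_E$. Since $\ell_-\eps_+=2\eps_-$, the spinor
\[
\chi=\exp\bigl(\tfrac12\ell_-(u+z)\bigr)\eps_+
=\eps_+-u\eps_-+\eps_-
\]
belongs to $S'$.

For $y\in V_E\oplus\R z$, conjugation by $\exp(\frac12\ell_-y)$ sends
$\ell_+$ to $\ell_++2y+|y|^2\ell_-$. By equivariance, the current $\Kh$
of $\chi$ is null and has $f=1$. The chiral components of $\chi$ are
$\exp(\frac12\ell_-u)\eps_+$ and $\eps_-$, so their currents are
\[
K_+=\tfrac12(\ell_++2u+|u|^2\ell_-),\qquad K_-=\tfrac12\ell_- .
\]
Using $g(\ell_+,\ell_-)=-2$, we find for $\chi$ that
\[
\Kt(K_L)=|(K_+)_L|^2-|(K_-)_L|^2=-|u|^2\neq0.
\]
This contradicts \eqref{eq:orth} and proves the claim.

In the same way, if $u\eps_+\in S'$, then
$\exp(\frac12\ell_+(u+z))\eps_-=\eps_-+u\eps_++\eps_+$ belongs to $S'$
and has $\Kt(K_L)=|u|^2$. Thus $S'$ also meets $V_E\eps_+$ trivially.
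Each summand of \eqref{eq:graded} has dimension at most $16-8$, contrary
to \eqref{eq:hyp}.
\end{proof}

\section{Eliminating the remaining cases by curvature}
\label{sec:curvature}

We now assume $k\geq2$. The only $\so(V_L)$-invariant forms on $V_L$ are
the constants and the multiples of the volume form. Hence, at $p$,
\[
F\in\Lambda^2V_E,\qquad G=G_E+G_L,\qquad G_E\in\Lambda^4V_E,\qquad
G_L=\mathrm{vol}_L\wedge\alpha,
\]
where $\alpha\in\Lambda^{3-k}V_E$, and $\alpha=0$ for $k\geq4$.

\subsection{The product structure and a trace bound}

\begin{lemma}
\label{lem:product}
Near $p$, the metric is a product with factors tangent to $V_L$ and
$V_E$, and the first factor has constant curvature $\kappa$. At $p$ we
have $H\in\Lambda^3V_E$, and $\nabla_aF$, $\nabla_aG$ and $\nabla_aH$
vanish for $a\in V_L$.
\end{lemma}

\begin{proof}
Let $a,b\in V_L$ and $w,w'\in V_E$. Invariance of $c$ under $\so(V_L)$
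gives $c(w;a,w')=0$ and $c(a;b,w)=g(a,b)\,l(w)$ for a linear form $l$.
Lemma~\ref{lem:splitting} gives $c(a;a,w)=0$, so $c=0$. In other words,
\[
(\nabla X)_p\in\so(V_L)\oplus\so(V_E)\qquad\text{for every }X\in\fg.
\]

The projection onto $V_L$ extends to a $\fg$-invariant tensor field
$\Pi$ near $p$. Every $\fg$-invariant tensor field $Y$ satisfies
$\nabla_XY=(\nabla X)\cdot Y$ for $X\in\fg$. Thus $\nabla\Pi$ vanishes
at $p$, and by transitivity near $p$. This gives the local product. The
curvature of its first factor is $\so(V_L)$-invariant, and hence
constant.

For $Y=F,G,H$, the same formula shows that $\nabla_vY$ is an
$\so(V_L)$-invariant form for every $v\in V$. The map
$a\mapsto\nabla_aY$ is therefore an equivariant map from $V_L$ to a
trivial module, and so is zero. Moreover $\nabla_wF\in\Lambda^2V_E$, so
$\mu H=dF\in\Lambda^3V_E$.
\end{proof}

Use a frame adapted to the splitting, and define
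\[
\Phi=\mu+Fz+G_E-G_L,\qquad
\Sigma=\mu^2+|F|^2+|G_E|^2+|\alpha|^2>0 .
\]
The operators $Fz$ and $G_L$ are skew, and they anticommute with every
$a\in V_L$. The operator $G_E$ is symmetric and commutes with $a$. Hence
\begin{equation}
\Phi^T=\mu-Fz+G_E+G_L,\qquad \Phi^Ta=a\Phi,\qquad \Phi a=a\Phi^T,
\qquad \tr\Phi^T\Phi=32\,\Sigma.
\label{eq:Phi}
\end{equation}
The last identity holds because distinct monomials of degree at most four
are orthogonal for the trace form.

\begin{lemma}
\label{lem:trace}
Every $\eps\in S'$ satisfies $\Phi^T\Phi\,\eps=(4\Sigma/k)\,\eps$.
In particular $\dim S'\leq8k$, and the case $k=2$ does not occur.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:product} and \eqref{eq:Phi}, we have
$\beta_a=\frac18a\Phi$ at $p$ for $a\in V_L$, and the derivatives of the
fluxes along $V_L$ vanish. For orthonormal $a,b\in V_L$, the curvature of
$D$ is therefore
\[
R^D(a,b)=\tfrac12\kappa\,ab+\tfrac1{64}[a\Phi,b\Phi]
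=\tfrac1{32}\,ab\,(16\kappa+\Phi^T\Phi).
\]
It annihilates $S'$. Since $|G_L|^2=-|\alpha|^2$ and
$g(\iota_aG,\iota_aG)=-|\alpha|^2g(a,a)$, the Einstein equation along
$V_L$ reads $k\kappa=-\Sigma/4$. This proves the first statement. The
operator $\Phi^T\Phi$ is positive semidefinite, so
$(4\Sigma/k)\dim S'\leq32\,\Sigma$.
\end{proof}

\subsection{The chiral pair and the algebraic equation}

The term $Hz$ in \eqref{eq:dil} reverses chirality, while $\mu$, $Fz$
and $G$ preserve it. Since $d\phi=0$, it follows that
\begin{equation}
(5\mu+3Fz+G_E+G_L)\chi=0\qquad\text{for }\chi\in S'\cap S_\pm .
\label{eq:chiraldil}
\end{equation}
Apply this to the spinors $\eps_+$ and $e_0\eps_+$ of
Lemma~\ref{lem:pair}. Moving $e_0$ to the left changes the signs of $Fz$
and $G_L$, so
\begin{equation}
(5\mu+G_E)\eps_+=0,\qquad (3Fz+G_L)\eps_+=0 .
\label{eq:two}
\end{equation}
Consequently,
\begin{equation}
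\Phi\eps_+=-\bigl(4\mu+\tfrac43G_L\bigr)\eps_+,\qquad
\Phi^T\eps_+=-\bigl(4\mu-\tfrac43G_L\bigr)\eps_+ .
\label{eq:eigen}
\end{equation}

\begin{lemma}
\label{lem:large}
The case $k\geq4$ does not occur.
\end{lemma}

\begin{proof}
Here $G_L=0$, so \eqref{eq:eigen} and Lemma~\ref{lem:trace} give
$\Sigma=4k\mu^2$. Since $\dim V_E=9-k\leq5$, the four-form $G_E$ is
decomposable and $G_E^2=|G_E|^2$. By \eqref{eq:two},
$|G_E|^2=25\mu^2\neq0$. This requires $\dim V_E\geq4$, that is,
$k\leq5$. But then $26\mu^2\leq\Sigma\leq20\mu^2$, which is impossible.
\end{proof}

\subsection{The exceptional case}

For $k=3$, Lemma~\ref{lem:trace} allows $24$ Killing spinors, the number
found on $AdS_4\times\C P^3$ when $m=0$. To exclude this case, we show
that \eqref{eq:eigen} determines the whole spectrum of $\Phi$.

\begin{lemma}
\label{lem:four}
The case $k=3$ does not occur.
\end{lemma}

\begin{proof}
Write $G_L=\alpha I$, where $I=e_0e_1e_2e_3$ and $\alpha\in\R$. Then $I$
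is an orthogonal complex structure on $S_+$, which we regard as a
Hermitian space $\C^8$. The even Clifford algebra
$\mathcal C\cong M_2(\C)$ of $V_L$ commutes with $\Phi$ and $\Phi^T$, and
its irreducible modules have complex dimension two. Let $T$ be the
restriction of $\Phi$ to $S_+$. It is complex linear, and its adjoint
$T^*$ is the restriction of $\Phi^T$. Put
\[
\lambda=4\mu+\tfrac43i\alpha\neq0 .
\]
By \eqref{eq:eigen}, $T=-\lambda$ and $T^*=-\bar\lambda$ on
$\mathcal C\eps_+$. Choose an irreducible submodule
$U\subset\mathcal C\eps_+$. Lemma~\ref{lem:trace} gives
$|\lambda|^2=4\Sigma/3$.

The traces of $F$, $G_E$, $IF$ and $IG_E$ on $S_+$ vanish, because these
elements and their products with $z$ have degree between $2$ and $9$.
Also $\Phi^T\Phi\,e_0=e_0\Phi\Phi^T$, so the operator $\Phi^T\Phi$ on
$S_-=e_0S_+$ is conjugate to $TT^*$. In particular, it has the same
spectrum on $S_+$ and on $S_-$. The complex traces are therefore
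\begin{equation}
\tr_\C T=8(\mu-i\alpha),\qquad \tr_\C T^*T=8\Sigma=6|\lambda|^2 .
\label{eq:traces}
\end{equation}

Let $r$ be the complex multiplicity of the eigenvalue $|\lambda|^2$ of
$T^*T$. It is even, since the eigenspace is a $\mathcal C$-module. The
corresponding eigenspace of $\Phi^T\Phi$ has real dimension $2r$ in each
of $S_\pm$, and it contains $S'$. Thus $4r>16$ and $r\geq6$. By
\eqref{eq:traces}, $r=6$ and the other two eigenvalues of $T^*T$ are
zero.

The restriction $T'$ of $T$ to the invariant subspace $U^\perp\subset S_+$
consequently has rank four, with four singular values equal to
$|\lambda|$. Its trace is
\[
\tr_\C T'=8(\mu-i\alpha)+2\lambda=4\bar\lambda .
\]
Let $P$ be the orthogonal projection of $U^\perp$ onto
$(\ker T')^\perp$. In the Hilbert--Schmidt norm,
\[
\|T'-\bar\lambda P\|^2
=4|\lambda|^2-2\operatorname{Re}(\lambda\tr_\C T')+4|\lambda|^2=0 .
\]
Hence $T$ is normal, with eigenvalues $-\lambda,\bar\lambda,0$ of
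multiplicities $2,4,2$. On the three eigenspaces, the operator
\[
5\mu+G_E=4\mu+\tfrac12(T+T^*)
\]
equals $0$, $8\mu$ and $4\mu$, respectively. It is therefore semidefinite
on $S_+$, with kernel $U$.

If $\chi\in S'\cap S_+$, taking the Euclidean product of
\eqref{eq:chiraldil} with $\chi$ removes the skew terms and gives
$(\chi,(5\mu+G_E)\chi)=0$. Thus $S'\cap S_+\subset U$, which has real
dimension four. The projection of $S'$ to $S_-$ lies in an eigenspace of
real dimension $2r=12$. It follows that $\dim S'\leq4+12$, contrary to
\eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $m\neq0$ and $N>16$, then \eqref{eq:hyp} holds at every point. By
Proposition~\ref{prop:reduction}, we may assume that we are in case (a)
or case (b). Lemma~\ref{lem:timelike} excludes (a). In case (b),
Lemmas~\ref{lem:plane}, \ref{lem:trace}, \ref{lem:four}
and~\ref{lem:large} exclude $k=1$, $k=2$, $k=3$ and $k\geq4$,
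respectively.
\end{proof}

\appendix

\section{Reduction of the isotropy}
\label{app:limit}

We prove Proposition~\ref{prop:reduction}. The algebra $\fg$ is
finite-dimensional and transitive. It identifies a neighbourhood of $p$
with a local coset space, on which all $\fg$-invariant tensor fields are
real analytic. In particular, $g,F,H,G$ are given by convergent power
series in normal coordinates at $p$. Isometries fixing $p$ are linear in
these coordinates. Hence $\fh$ is exactly the subalgebra of $\so(V)$
annihilating all the Taylor coefficients of the fields.

It follows that $\fh$ contains the nilpotent, hyperbolic and elliptic
parts of each of its elements. If all its elements are elliptic, it
generates a relatively compact group, and averaging gives a fixed
timelike vector. This is case (a). Otherwise $\fh$ contains a non-zero
hyperbolic element, which is a boost, or a non-zero nilpotent element,
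which is a null rotation.

\subsection{Isotropy containing a boost}

Let $B\in\fh$ have eigenvalues $\pm1$ on null vectors $\ell_\pm$, and let
$V_0$ be their orthogonal complement. Decomposing under
$\operatorname{ad}B$ gives
\[
\fh=(\ell_-\wedge U_-)\oplus\fh_0\oplus(\ell_+\wedge U_+),\qquad
U_\pm\subset V_0,\quad \fh_0\subset\R B\oplus\so(V_0).
\]
For $0\neq u\in V_0$, the elements $B$ and $\ell_\pm\wedge u$ span a copy
of $\mathfrak{sl}_2(\R)$. In a finite-dimensional module, a vector of
weight zero annihilated by one nilpotent generator is annihilated by the
other. Applying this to the Taylor coefficients shows that $U_+=U_-$.

Set $V_L=\R\ell_+\oplus\R\ell_-\oplus U_+$. The element $B$ and the null
rotations in $\fh$ generate $\so(V_L)$. Since $\fh_0$ preserves $U_+$,
the whole algebra $\fh$ preserves $V_L$. This is case (b).

\subsection{Isotropy containing a null rotation}

Suppose that $\ell_+\wedge u\in\fh$, and complete this element to a copy
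of $\mathfrak{sl}_2(\R)$ with boost $B$ as above. Every Taylor coefficient
of the fields is annihilated by $\ell_+\wedge u$. It is therefore a sum
of highest weight vectors, and all its $B$-weights are non-negative.

Choose linear coordinates in which $B$ is diagonal, and transform the
fields by the linear isometry $e^{-tB}$, $t\geq0$. Each term of the power
series is multiplied by $e^{-tw}$ for some $w\geq0$. The transformed
series thus converge on one fixed polydisc. As $t\to\infty$ they
converge, locally uniformly with all derivatives, to their parts of
weight zero. The value of the metric at the origin is unchanged, so all
these metrics are Lorentzian on a fixed smaller ball. The constants
$\phi$ and $m$ are also unchanged.

For finite $t$, equations \eqref{eq:bianchi} and \eqref{eq:einstein} hold
near the origin, and hence on the ball by analyticity. They hold in the
limit by continuity.

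For finite $t$, let $S'_t\subset S$ be the image of $S'$ under the spin
lift of $e^{-tB}$. Extend each element of $S'_t$ by $D$-parallel
transport along the rays from the origin. The extension is analytic and
satisfies \eqref{eq:grav} and \eqref{eq:dil} near the origin, so it is a
Killing spinor on the ball. Along some sequence $t\to\infty$, the
subspaces $S'_t$ converge in the Grassmannian. Parallel transport depends
continuously on the connection, together with its derivatives. The limit
background therefore has at least $\dim S'$ independent Killing spinors.

The limit satisfies \eqref{eq:hyp}, and its fields are invariant under
the linear flow of $B$. Its isotropy algebra contains a boost, so the
preceding subsection puts it in case (b). This completes the proof.

\end{document}
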